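# Two-Way Secure Communication Rate and Minimum Reconciliation Traffic of a Shared-Transmitter, Shared-Fiber CV-QKD Link

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous-variable QKD link that shares its transmitter and fiber with classical data must also carry its own reconciliation messages. A recent design reaches a one-time-pad secure communication rate (SCR) of 12.079 Mbit/s at 25 km, but in one direction only and with a separate 10-Gbit/s return service. We remove that service and determine how much key a given return rate can support against a quantum eavesdropper. For Gaussian modulation and trusted heterodyne detection, we obtain the exact key–traffic capacity of the pure-loss channel. With excess noise, our bounds at 25 km differ by at most 0.81 bit of traffic and 0.0023 bit of key per symbol. The converse covers every one-way reverse-reconciliation protocol. On the same platform and at 95% reconciliation efficiency, both directions can run simultaneously at 25 km, each at 13.29 Mbit/s with binomial 64-QAM or 14.67 Mbit/s with Gaussian modulation. The Gaussian rates also exceed the earlier one-direction optima at 50, 75, and 100 km. With ideal codes, the best 25-km SCR for Gaussian modulation of the reference variance lies between 19.54 and 20.27 Mbit/s. All results are analytical and asymptotic, and assume collective attacks.

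**Index Terms.** Continuous-variable quantum key distribution, optical fiber communication, rate-limited reconciliation, secure communication rate.

## I. Introduction

Information-theoretically secure communication by one-time pad (OTP) consumes one secret bit per payload bit. When quantum key distribution (QKD) supplies those bits, the classical channel carries both the ciphertext and the messages that produce the key. If classical and quantum signals share a fiber, these messages also add noise to the quantum channel.

Continuous-variable QKD (CV-QKD) with reverse reconciliation and heterodyne detection [2], [3] is particularly exposed to this coupling, because every symbol yields an outcome to reconcile. Multidimensional reconciliation [4] transmits real-valued side information. Almeida *et al.* assessed the classical bandwidth that reconciliation methods require [5], and Li *et al.* lowered it by omitting norm information [6]. These studies concern particular schemes.

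Srivastava *et al.* [1] introduced the secure communication rate (SCR), the OTP payload that key generation and classical transport can sustain together. They optimized it for one direction of a shared link. Their 25-km design delivers 12.079 Mbit/s while sending 2.48 Gbit/s over an independently provisioned return service. They state the coupled two-way constraints but leave that optimization open.

Key generation with limited public communication is well understood for a classical eavesdropper [7], and Watanabe and Oohama solved the Gaussian case [8]. Their converse does not cover an eavesdropper who stores optical modes. CV-QKD security analyses [9]–[11] do cover her, but do not optimize the traffic. We know of no earlier determination of the key–traffic trade-off in CV-QKD.

This study makes three contributions. First, we give a protocol for any prescribed reconciliation rate. Second, we prove a converse that matches it on the pure-loss channel and nearly matches it at the platform's excess noise. Third, we construct two-way operating points that carry all of their own traffic.

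## II. Positioning and Rate Comparison

Table 1 compares these operating points with the optima of [1]. The receiver, baseline noise, quantum symbol rate, classical signal-to-noise requirement, and reconciliation efficiency $\beta=0.95$ are unchanged.

**Table 1.** SCR in Mbit/s. Our entries are lower bounds for each of two simultaneous directions.

| Length, receiver bandwidth | [1]: one direction, separate return | Two-way, 64-QAM | Two-way, Gaussian |
|---|---|---|---|
| 25 km, 350 MHz | 12.079 | 13.29 | 14.67 |
| 25 km, 750 MHz | 24.535 | 26.80 | 29.63 |
| 50 km, 350 MHz | 2.855 | 2.98 | 3.42 |
| 75 km, 350 MHz | 0.776 | 0.722 | 0.822 |
| 100 km, 350 MHz | 0.205 | 0.182 | 0.214 |

Several ingredients are established. At 25 km, the numerical increase comes from Gaussian modulation and from avoiding the 10% parameter-estimation sacrifice, which is known to be unnecessary [12]. At 75 and 100 km we also use time interleaving, demonstrated in [13]. Our protocol combines deliberately added noise [14], Wyner–Ziv coding [15], and the random-binning method of [16].

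The main new step is the converse. It extends the relation between information and minimum mean-square error [17], and the associated single-crossing inequality [18], to quantum observations. Operator-valued estimators go back to Personick [19], and entropy derivatives of bosonic states are used in [20], [21]. Leverrier [11] also uses the integral form of the thermal entropy, to prove concavity of the Gaussian Holevo information.

## III. Two-Way Shared-Hardware Architecture

Each party has one shared transmitter and one outgoing fiber, as proposed in [1]. That fiber carries the party's quantum symbols, its ciphertext, and the reconciliation messages for the opposite quantum stream. Both directions use the same parameters.

Let $f_q$ and $f_c$ be the quantum and classical symbol rates. Let $r$ and $R_{\rm tr}$ be the key and reconciliation rates in nats per quantum symbol. The net classical throughput of [1] is $1.9f_c$ bit/s. Its 14-dB signal-to-noise requirement and its power limit give

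$$
P_c=0.259543\ \mathrm{mW}\,\frac{0.28}{T}\,\frac{f_c}{4\ \mathrm{GBd}}\le4\ \mathrm{mW},
\qquad T=0.28\times10^{-0.02(L/\mathrm{km}-25)}. \tag{1}
$$

In **continuous operation**, both signals are always present, and

$$
\mathrm{SCR}=\frac{f_qr}{\ln2}
\quad\text{provided that}\quad
\frac{f_q(R_{\rm tr}+r)}{\ln 2}\le1.9f_c. \tag{2}
$$

The input-referred excess noise of [1], in shot-noise units (SNU), is

$$
\xi=\xi_A+4.68985\times10^{-3}\frac{P_c}{1\ \mathrm{mW}}\frac{L}{25\ \mathrm{km}}
+\frac{2\times10^{-3}P_c\,\Omega}{h\nu_q f_q},
\qquad \xi_A=\frac{0.0043}{0.28}. \tag{3}
$$

The last two terms are Raman scattering and spectral leakage, with $h\nu_q$ the photon energy at 1550 nm. For bandwidths $B_q=1.3f_q$ and $B_c=1.1f_c$ at separation $\Delta f$, the fourth-order receive filter gives $\Omega\le[B_q/(2\Delta f-B_c)]^8$.

In **gated operation**, each transmitter alternates long quantum and classical frames. All sharing noise in [1] is proportional to the classical power, so we take $\xi=\xi_A$ while that power is off. A quantum duty cycle $\phi$ is feasible when $\phi f_q(R_{\rm tr}+r)/\ln2\le1.9(1-\phi)f_c$. Hence

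$$
\mathrm{SCR}=\frac{f_qr/\ln2}{1+f_q(R_{\rm tr}+r)/(1.9f_c\ln2)}. \tag{4}
$$

Traffic thus costs either noise or time, and the design depends on how $r$ varies with $R_{\rm tr}$.

## IV. Key–Traffic Model

### A. Channel and security bound

Alice sends a coherent state $|X\rangle$ with mean photon number $N=V_A/2$ through a channel with $0<T<1$. Write $\mathcal{CN}(0,s)$ for circular Gaussian noise of mean square $s$. For trusted efficiency $\eta_B$ and electronic noise $\xi_{\rm rec}$, Bob's rescaled outcome is

$$
Y=\sqrt T X+\mathcal{CN}(0,v_0),\qquad
v_0=d+b,\quad d=\frac{1+\xi_{\rm rec}}{\eta_B}>1,\quad b=\frac{T\xi}{2}.
$$

Put $N_B=TN+b$, $V_Y=d+N_B$, and $\gamma=TN/v_0$.

We use the same security bound as [1], which rests on [9], [10]. For every $d$ and every collective attack consistent with the measured moments, Eve's information $I(Y;E)$ is at most its value when she purifies a two-mode Gaussian state. That state has variances $2N+1$ and $2N_B+1$ and correlation $2\sqrt c$, where

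$$
c=TN(N+1)\ \ \text{(Gaussian)},\qquad
\sqrt c=\sqrt T\,c_1-\sqrt{bw}\ \ \text{(64-QAM)}. \tag{5}
$$

The constellation constants $c_1\le\sqrt{N(N+1)}$ and $w\ge0$ are called $C_\tau$ and $w$ in [1].

For $0<\theta<1$, define

$$
P(\theta)=(N+\theta)(N_B+1-\theta)-c,\qquad
v(\theta)=d-\theta+\frac{\theta(1-\theta)(N+\theta)}{P(\theta)}, \tag{6}
$$

$$
u(\theta)=\frac{v(\theta)}{v_0}-1,\qquad
\Phi(x)=\int_0^1\ln\bigl(1+x\,u(\theta)\bigr)\,d\theta. \tag{7}
$$

Appendix A shows that the security bound equals $\int_0^1\ln(V_Y/v)\,d\theta$. It decreases with $c$, so any lower bound on $c$ may be used.

A *reverse protocol* processes $n$ symbols as follows. Bob computes a key $K$ and a public message $M$ from $Y^n$, private randomness, and a finite public seed that is independent of the signals. Alice estimates $K$ from $X^n$, $M$, and the seed. The disagreement probability and the trace distance from an ideal secret key must vanish as $n\to\infty$. The traffic is $\limsup n^{-1}\ln|\mathcal M|$, where $\mathcal M$ is the message set.

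This class includes slice and multidimensional reconciliation, post-selection by Bob, and arbitrary vector quantization. Parameter estimation uses $o(n)$ further symbols.

### B. Reconciliation at a prescribed traffic

Given $R>0$, set

$$
x=1-e^{-R},\qquad \sigma^2=\frac{v_0}{e^R-1},\qquad U=Y+\mathcal{CN}(0,\sigma^2),
$$

where Bob adds the noise privately. Then $I(U;Y|X)=\ln(1+v_0/\sigma^2)=R$. Write

$$
I_U=I(U;X)=\ln(1+x\gamma)-\delta_U .
$$

Here $\delta_U$ is the relative entropy of $U$ from a Gaussian of equal variance. It vanishes for Gaussian modulation.

The variable $U$ is the outcome of a receiver with $d$ replaced by $d+\sigma^2$. Therefore

$$
I(U;E)\le\chi_U:=\int_0^1\ln\frac{V_Y+\sigma^2}{v+\sigma^2}\,d\theta=\ln(1+x\gamma)-\Phi(x).
$$

**Proposition 1.** For either modulation and any $0<\beta\le1$, reverse protocols secure against collective attacks approach

$$
r=\beta I_U-\chi_U=\Phi(x)-(1-\beta)\ln(1+x\gamma)-\beta\delta_U,
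\qquad R_{\rm tr}=R+(1-\beta)I_U, \tag{8}
$$

whenever $r>0$.

*Proof.* Quantize $U$ to a finite variable $\hat U$ with $I(\hat U;X)\ge I_U-\epsilon$. Data processing gives $I(\hat U;E)\le\chi_U$ and $I(\hat U;Y)\le R+I_U$.

Apply a random Toeplitz hash to $\hat U^n$. Split its output into strings $F$, $M$, $K$ whose cumulative rates are

$$
H(\hat U|Y)-\epsilon,\qquad
H(\hat U)-\beta I(\hat U;X)+\epsilon,\qquad
H(\hat U)-\chi_U-\epsilon .
$$

Both $H(\hat U)$ and $H(\hat U|Y)$ are determined by means of bounded functions of $Y$. Bob can therefore check their design values on his own data and abort if they fail.

The second rate exceeds $H(\hat U|X)$, so Alice recovers $\hat U^n$ from $(F,M)$ by Slepian–Wolf decoding. A hash of length $o(n)$ verifies the result.

The third rate is below $H(\hat U|E)$. Two-universal hashing of an i.i.d. finite source below its conditional entropy yields a string that is asymptotically uniform and independent of the side information, even when the latter is infinite-dimensional [22], [23]. Thus $K$ is secret given $(F,M,E^n)$ and the hash.

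By the same theorem, $F$ is asymptotically uniform and independent of $Y^n$ and the hash. We may therefore put a uniform $F$ in the public seed, and let Bob sample $\hat U^n$ conditionally on $Y^n$ and that seed. The global state changes by a vanishing trace distance, and only $M$ is sent. Letting $\epsilon\to0$ gives (8).

The seed has $O(n)$ bits. Announce it after the quantum transmission and reuse it for $k$ blocks. The blocks are independent given the seed, so the total error is at most $k$ times the single-block error. Letting $k$ grow slowly makes the seed's traffic negligible. ∎

### C. Limit for all reverse protocols

Let $C(R)$ be the supremum of the key rates of reverse protocols with Gaussian modulation and traffic at most $R$. Define

$$
\Gamma=\frac{v_0}{\inf_\theta v(\theta)}=
\begin{cases}1,&b=0,\\ (d+b)/(d-1),&b>0.\end{cases}
$$

**Theorem 2.** Let $u_+=\max(u,0)$ and $x'=\Gamma(e^R-1)/[1+\Gamma(e^R-1)]$. Then

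$$
\Phi(1-e^{-R})\le C(R)\le\int_0^1\ln\bigl(1+x'u_+(\theta)\bigr)\,d\theta. \tag{9}
$$

On the pure-loss channel, with any trusted receiver noise, the bounds coincide:

$$
C(R)=\int_0^1\ln\left[1+(1-e^{-R})\,\frac{TN\theta}{d\,[(1-T)N+\theta]}\right]d\theta. \tag{10}
$$

The lower bound is Proposition 1 with $\beta=1$. Appendix B proves the upper bound. For $b=0$, (6) gives $v-d=TN\theta/[(1-T)N+\theta]\ge0$, so $u_+=u$ and $x'=x$, which yields (10). A constant $u$ in (7) gives the form of the classical result [8].

The gap in (9) is explicit. Its right side is at most $\Phi(x')+\epsilon_0$, where

$$
\epsilon_0=\int_0^1\bigl[\ln(v_0/v)\bigr]_+\,d\theta. \tag{11}
$$

Also, $x'=1-e^{-R'}$ for some $R'\le R+\ln\Gamma$. With at most $\ln\Gamma$ more traffic, Proposition 1 therefore comes within $\epsilon_0$ of every reverse protocol.

**Corollary 3.** For Gaussian modulation of any variance and any excess noise, every reverse protocol sends at least $2d(1-T)/T$ public bits per secret bit. For $b=0$ this constant is sharp.

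*Proof.* Realize the channel as pure loss followed by additive noise, and give Eve only the lost light. This is the case $b=0$ with $d$ replaced by $v_0\ge d$. The integrand of (10) is then at most $R\,T\theta/[d(1-T)]$, and integration gives the claim. For $b=0$, equality is approached as $N\to\infty$ and $R\to0$. ∎

## V. Two-Way Co-Design Study

### A. Platform parameters

The 350-MHz receiver of [1] has $d=1.09/0.466752$ and $f_q=350/1.3$ MBd. Its 750-MHz scenario has $d=1.15/0.466752$ and $f_q=750/1.3$ MBd. Unless stated otherwise, we use $V_A=4.762$, $\beta=0.95$, and $\Delta f=5$ GHz. All values come from the closed forms in Appendix C. No simulation or experiment was performed.

### B. Rates from 25 to 100 km

Table 2 lists the operating points. Each satisfies (1), either (2) or (4), and the spectral constraints of [1]:

$$
\frac{B_c+B_q}{2}+0.12\ \mathrm{GHz}\le\Delta f\le6.8\ \mathrm{GHz}-\frac{B_c+B_q}{2}.
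$$

The continuous rows round the noise (3) upward. This is allowed because Bob can add the difference.

**Table 2.** Two-way operating points. $I_U$ and SCR are rounded down, and $\chi_U$ is rounded up. An asterisk marks the 750-MHz receiver.

| $L$ (km) | Modulation | Operation | $R/\ln2$ (bit) | $f_c$ (GBd) | $\xi$ (mSNU) | $I_U$ (nat) | $\chi_U$ (nat) | SCR (Mbit/s) |
|---|---|---|---|---|---|---|---|---|
| 25 | 64-QAM | continuous | 9 | 1.30 | 15.753 | 0.25044 | 0.20370 | 13.29 |
| 25 | Gaussian | continuous | 9 | 1.30 | 15.753 | 0.25048 | 0.20017 | 14.67 |
| 25* | 64-QAM | continuous | 8 | 2.46 | 16.160 | 0.23841 | 0.19428 | 26.80 |
| 25* | Gaussian | continuous | 8 | 2.46 | 16.160 | 0.23845 | 0.19092 | 29.63 |
| 50 | 64-QAM | continuous | 7 | 1.00 | 17.282 | 0.085756 | 0.073790 | 2.98 |
| 50 | Gaussian | continuous | 7 | 1.00 | 17.282 | 0.085757 | 0.072642 | 3.42 |
| 75 | Gaussian | gated | 5 | 4.00 | $\xi_A$ | 0.027277 | 0.023419 | 0.822 |
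| 100 | Gaussian | gated | 4 | 1.949 | $\xi_A$ | 0.008427 | 0.007293 | 0.214 |

In the first row, for example, reconciliation and ciphertext together need less than 2.45 Gbit/s. The shared classical channel supplies 2.47 Gbit/s at $P_c=0.0844$ mW.

### C. A sharing penalty independent of transmitter noise

For gated 64-QAM we can start from the separated-link rates $\mathrm{SKR}_{\rm sep}$ of [1]. These fix the unlimited-traffic rate $r_\infty=\mathrm{SKR}_{\rm sep}\ln2/(0.9f_q)$, which is (8) at $x=1$.

The function $\Phi$ is concave with $\Phi(0)=0$, so $\Phi(x)\ge x\Phi(1)$. Moreover, $\ln(1+x\gamma)-x\ln(1+\gamma)\le x(1-x)\gamma^2/2$. Thus

$$
r\ge x\,r_\infty-\tfrac12(1-\beta)x(1-x)\gamma^2-\delta_U. \tag{12}
$$

Table 3 follows from (4) and (12). The penalty is measured against $\mathrm{SKR}_{\rm sep}/0.9$, so the separated link also receives the parameter-estimation saving.

**Table 3.** Gated two-way operation with binomial 64-QAM. Rates are in Mbit/s.

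| $L$ (km) | $V_A$ | $\mathrm{SKR}_{\rm sep}$ [1] | $R/\ln2$ (bit) | $f_c$ (GBd) | SCR at least | Penalty at most (dB) |
|---|---|---|---|---|---|---|
| 25 | 4.762 | 12.095 | 5 | 4.00 | 11.00 | 0.87 |
| 50 | 3.953 | 2.866 | 5 | 4.00 | 2.617 | 0.86 |
| 75 | 3.674 | 0.791 | 5 | 4.00 | 0.722 | 0.86 |
| 100 | 3.571 | 0.227 | 4 | 1.949 | 0.182 | 1.43 |

In [1], sharing improves the rate per hardware unit when the penalty is below 1.761 dB. Every row meets that condition, whatever the Raman coefficient and out-of-band transmitter noise. At 100 km, the one-direction design of [1] fails it at an out-of-band fraction of −60 dB and yields no key at −50 dB.

Gating alone does not give this result. With the reconciliation allowance of [1], which exceeds 10.2 bit per symbol, (4) imposes a 100-km penalty above 2.4 dB.

### D. Distance from the optimum

For Gaussian modulation at 25 km with $\xi=\xi_A$, Appendix C gives

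$$
\Phi(1)\le0.05059,\qquad \epsilon_0\le0.00158,\qquad \log_2\Gamma<0.81 .
$$

The function $u$ decreases with $\xi$. Theorem 2 therefore limits every reverse protocol, at any traffic and launch power, to $f_q(\Phi(1)+\epsilon_0)/\ln2$. The second row of Table 2 with $\beta=1$ gives a lower bound. At $V_A=4.762$ and 350 MHz, the optimal rate per direction consequently satisfies

$$
19.54\ \mathrm{Mbit/s}\le\mathrm{SCR}^\star\le20.27\ \mathrm{Mbit/s}. \tag{13}
$$

## VI. Discussion

At metropolitan distance, the return traffic fits on the shared fibers at little cost. At longer distances it becomes a limit that better codes cannot remove. Corollary 3 requires at least 12 public bits per secret bit at 25 km and at least 522 at 100 km. Under (1), the classical throughput is $O(T)$. The SCR of a self-contained Gaussian-modulated link using a reverse protocol is therefore $O(T^2)$, however fast its quantum receiver is.

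The results have four limitations:

- The converse concerns Gaussian modulation and does not cover interactive reconciliation.
- With untrusted excess noise, the capacity is bracketed but not determined.
- Proposition 1 proves that codes of the stated efficiency exist, but gives no low-complexity construction.
- The gated rates assume that the classical signal can be extinguished and that the receiver recovers quickly compared with a frame.

## VII. Conclusion

A shared-transmitter, shared-fiber CV-QKD link can run in both directions without an external return service. With Gaussian modulation, each direction exceeds the one-direction optimum of [1] at all four tabulated distances. The underlying key–traffic trade-off is exact for pure loss, and it fixes the optimal 25-km rate at the reference variance to within 4%. Efficient nested codes and a finite-size treatment along the lines of [11] remain to be developed.

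## Appendix A. Eve's Gaussian State

Put $t_0=1/V_Y$ and $t_E(\theta)=1/v(\theta)-t_0$.

**Lemma 4.** Let Eve purify the Gaussian state with parameters $(N,N_B,c)$, where $0<c\le TN(N+1)$.

(a) Given $Y=y$, and up to a fixed unitary, she holds two thermal modes displaced by $\sqrt{\kappa_1}\,y$ and $\sqrt{\kappa_2}\,\bar y$. Their thermal photon numbers $N_1,N_2$ satisfy

$$
\frac{\kappa_1}{N_1+\theta}+\frac{\kappa_2}{N_2+1-\theta}=t_E(\theta).
$$

(b) $I(Y;E)=\int_0^1\ln(V_Y/v)\,d\theta$.

(c) If $\tau\ge\sup t_E$, her conditional state can be prepared from the classical variable $\sqrt\tau\,y+\mathcal{CN}(0,1)$.

*Proof.* Set $T'=c/[N(N+1)]$ and $n_e=(N_B-T'N)/(1-T')$. The state arises by mixing the signal mode $a$ with a mode $f$ of $n_e$ thermal photons, which Eve's mode $e_2$ purifies. With a receiver mode $h$ of $d-1$ thermal photons,

$$
Y=\sqrt{T'}a+\sqrt{1-T'}f+h^\dagger,\qquad e_1=-\sqrt{1-T'}a+\sqrt{T'}f .
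$$

Use the inner product $\theta\langle BA^\dagger\rangle+(1-\theta)\langle A^\dagger B\rangle$. The squared norms of $a,f,e_2^\dagger,h^\dagger$ are

$$
N+\theta,\qquad n_e+\theta,\qquad n_e+1-\theta,\qquad d-\theta .
$$

The only nonzero cross term is $\sqrt{n_e(n_e+1)}$, between $f$ and $e_2^\dagger$. Projecting $f$ off $e_2^\dagger$ leaves squared norm $\theta(1-\theta)/(n_e+1-\theta)$. The squared distance from $Y$ to the span of $(e_1,e_2^\dagger)$ is therefore

$$
d-\theta+\left[\frac{T'}{N+\theta}+\frac{(1-T')(n_e+1-\theta)}{\theta(1-\theta)}\right]^{-1}=v(\theta).
$$

Let $G_\theta$ be the Gram matrix of $(e_1,e_2^\dagger)$. Conditioning on $Y=y$ gives a Gaussian state with mean $\mathbf g y$, for a real vector $\mathbf g$. Its centered Gram matrix is $\Sigma_\theta=G_\theta-V_Y\mathbf g\mathbf g^{\mathsf T}$. The two Schur complements of the joint Gram matrix give

$$
\frac{V_Y}{v(\theta)}=\frac{\det G_\theta}{\det\Sigma_\theta}=1+V_Y\,\mathbf g^{\mathsf T}\Sigma_\theta^{-1}\mathbf g. \tag{14}
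$$

Now $\Sigma_\theta=\Sigma_0+\theta\,\mathrm{diag}(1,-1)$, and two-mode squeezing preserves $\mathrm{diag}(1,-1)$. One squeezing operation therefore brings every $\Sigma_\theta$ to $\mathrm{diag}(N_1+\theta,N_2+1-\theta)$. This proves (a).

The entropy of a thermal mode with $\ell$ photons is

$$
g(\ell)=(\ell+1)\ln(\ell+1)-\ell\ln\ell=1+\int_0^1\ln(\ell+\theta)\,d\theta .
$$

Eve's unconditional and conditional entropies are thus $2+\int\ln\det G_\theta\,d\theta$ and $2+\int\ln\det\Sigma_\theta\,d\theta$. Equation (14) gives (b).

For (c), (14) shows that $\Sigma_\theta-\mathbf g\mathbf g^{\mathsf T}/\tau\ge0$ on $(0,1)$, and hence also at both endpoints. Positivity at the endpoints is the uncertainty relation, so these are the Gram matrices of a Gaussian state. On observing $z$, prepare that state with mean $\mathbf g z/\sqrt\tau$. Averaging over the noise in $z$ gives the required state. ∎

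Since $v\ge d-1>0$, the function $t_E$ is bounded. Hence $N_j>0$ whenever $\kappa_j>0$. Modes with $\kappa_j=0$ are dropped below.

## Appendix B. Proof of the Converse

Let Eve perform the attack of Lemma 4 with $c=TN(N+1)$. It reproduces the honest statistics. In this appendix, $X,Y,E$ denote blocks of $n$ symbols.

Write $X_t=\sqrt t\,Y+\mathcal{CN}(0,I_n)$. Up to scaling, Alice's data are $X_{t_A}$ with $t_A=1/v_0-t_0$. Put $\tau=\sup t_E$, so that $t_0+\tau=\Gamma/v_0$ and $\tau\ge t_A$.

For $0\le\lambda\le1$, let $W_\lambda$ consist of $X_{(1-\lambda)t_A}$ and Eve's modes with their displacements multiplied by $\sqrt\lambda$. Take these parts independent given $Y$. Then $W_0$ is equivalent to Alice's observation of $Y$, and $W_1$ to Eve's. Define

$$
q_0=(1-\lambda)t_A,\quad q_1=\frac{\lambda\kappa_1}{N_1+\theta},\quad q_2=\frac{\lambda\kappa_2}{N_2+1-\theta},
$$

and let $q=q_0+q_1+q_2=(1-\lambda)t_A+\lambda t_E$.

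Let $\omega_y$ be the state of $W_\lambda$ given $Y=y$. It is an operator-valued density in the classical outcome $z$, and $\mathrm{Tr}$ includes integration over $z$. Let $J$ be a finite random variable generated from $Y$.

For operator families that depend on $(Y,J,z)$, define

$$
\langle A,B\rangle=\mathbb E\,\mathrm{Tr}\bigl[A^\dagger\mathcal L_{\omega_Y}(B)\bigr],\qquad
\mathcal L_\omega(B)=\theta\,\omega B+(1-\theta)B\omega,
$$

and complete to a Hilbert space. For $n$-tuples, average over the $n$ components. Let $\Pi$ be the orthogonal projection onto the closure of the families that do not depend on $Y$. The estimation error is

$$
m_J(\lambda,\theta)=\|Y-\Pi Y\|^2 .
$$

We need the scores of the three parts of $W_\lambda$. With $a_{1,i},a_{2,i}$ denoting Eve's modes, set

$$
Z_{0,i}=\sqrt{q_0}\,z_i,\quad
Z_{1,i}=\frac{\sqrt{\lambda\kappa_1}\,a_{1,i}}{N_1+\theta},\quad
Z_{2,i}=\frac{\sqrt{\lambda\kappa_2}\,a_{2,i}^\dagger}{N_2+1-\theta},\qquad
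S_{k,i}=Z_{k,i}-q_kY_i .
$$

The derivative $\partial\omega_y/\partial\bar y_i$ equals $\sum_k\mathcal D_{k,i}\omega_y$, where

$$
\mathcal D_{0,i}=-\sqrt{q_0}\,\partial_{\bar z_i},\quad
\mathcal D_{1,i}=-\sqrt{\lambda\kappa_1}\,[a_{1,i},\cdot\,],\quad
\mathcal D_{2,i}=\sqrt{\lambda\kappa_2}\,[a_{2,i}^\dagger,\cdot\,].
$$

A thermal state $\rho$ with $\ell$ photons obeys $(\ell+1)a\rho=\ell\rho a$. This identity, its adjoint, and differentiation of the Gaussian density give

$$
\mathcal D_{k,i}\,\omega_y=\mathcal L_{\omega_y}(S_{k,i}). \tag{15}
$$

The scores are mutually orthogonal, are orthogonal to $Y$, and have $\|S_k\|^2=q_k$. Write $S=\sum_kS_k$ and $Z=\sum_kZ_k$.

**Lemma 5 (information and estimation error).**

$$
\frac1n\bigl[I(Y;W_0|J)-I(Y;W_1|J)\bigr]=\int_0^1\!\!\int_0^1(t_A-t_E)\,m_J\,d\theta\,d\lambda .
$$

*Proof.* It suffices to condition on one value of $J$ of positive probability. Then $Y$ has finite moments of all orders. With $\omega=\mathbb E\,\omega_Y$, the mutual information is $H(\lambda)=-\mathrm{Tr}\,\omega\ln\omega$ minus a constant.

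We first justify differentiation. Each $\omega_y$ is a Gaussian mixture of coherent states. For $y$ in a fixed ball, its mixing density dominates a fixed multiple of a narrower centered Gaussian. Operator monotonicity of the logarithm gives

$$
0\le-\ln\omega(z)\le \mathrm{const}\cdot(1+|z|^2+\hat n)
$$

uniformly in $\lambda$, where $\hat n$ is the total photon number.

Put $\lambda=\sin^2\varphi$. In the coherent-state representation, $-\mathrm{Tr}\,\omega(\lambda)\ln\omega(\lambda')$ then has first and second $\varphi$-derivatives bounded uniformly in $\lambda'$. By Klein's inequality, $H(\lambda)$ is the minimum of these functions over $\lambda'$, attained at $\lambda'=\lambda$. Hence $H$ is absolutely continuous, and $\dot H=-\mathrm{Tr}\,\dot\omega\ln\omega$ almost everywhere. A dot denotes $d/d\lambda$.

Let $B_i=\mathbb E[Y_i\omega_Y]$. The displacement of part $k$ is proportional to $\sqrt{q_k}$, and $\dot q_k/q_k$ does not depend on $\theta$. Thus

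$$
\dot\omega=\sum_{k,i}\frac{\dot q_k}{2q_k}\bigl(\mathcal D_{k,i}B_i^\dagger+\text{h.c.}\bigr),
\qquad
\dot H=\sum_{k,i}\frac{\dot q_k}{q_k}\,\mathrm{Re}\,\mathrm{Tr}\bigl[B_i^\dagger\,\mathcal D_{k,i}\ln\omega\bigr],
$$

where the second identity follows by integration by parts.

In an eigenbasis of $\omega(z)$, with eigenvalues $p_j$, the $(j,l)$ entry of $\mathcal D\ln\omega$ is that of $\mathcal D\omega$ multiplied by

$$
\frac{\ln p_j-\ln p_l}{p_j-p_l}=\int_0^1\frac{d\theta}{\theta p_j+(1-\theta)p_l}.
$$

We have $\Pi Y_i=\mathcal L_\omega^{-1}B_i$, and (15) gives $\Pi S_{k,i}=\mathcal L_\omega^{-1}\mathcal D_{k,i}\omega$. Therefore

$$
\mathrm{Tr}\bigl[B_i^\dagger\mathcal D_{k,i}\ln\omega\bigr]=\int_0^1\langle\Pi Y_i,\Pi S_{k,i}\rangle\,d\theta .
$$

To justify these steps for an unbounded logarithm, first use $\ln(\omega+\epsilon)$, which replaces $p_j$ by $p_j+\epsilon$. Then let $\epsilon\to0$. The bound on $-\ln\omega$ dominates $\mathrm{Tr}\,\dot\omega\ln(\omega+\epsilon)$. By Cauchy–Schwarz, the eigenbasis sum is absolutely bounded by $\|Y_i\|\sqrt{q_k}$.

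Finally, $\langle Y,S_k\rangle=0$ and $(1-\Pi)S_k=-q_k(1-\Pi)Y$. Hence $\langle\Pi Y,\Pi S_k\rangle=q_km_J$. It follows that $\dot H/n=\int\dot q\,m_J\,d\theta$ with $\dot q=t_E-t_A$. Integrating over $\lambda$ proves the lemma. ∎

**Lemma 6 (bounds on the error).** Let $\mu_J=n^{-1}\mathbb E\,|Y-\mathbb E[Y|X_\tau,J]|^2$. Then

$$
t_0+q\le\frac1{m_J}\le\frac1{\mu_J}-\tau+q .
$$

*Proof.* The estimator $Z/(t_0+q)$ has error $(t_0Y-S)/(t_0+q)$, whose squared norm is $1/(t_0+q)$. This gives the first inequality.

For the second, split $X_\tau$ into conditionally independent observations of strengths $\lambda\tau$ and $(1-\lambda)\tau$. By Lemma 4(c), the first generates the quantum part of $W_\lambda$. Since $\tau\ge t_A$, the second generates the classical part. So $W_\lambda$ can be prepared from $X_\tau$. Enlarge the Hilbert space by including $X_\tau$ as a classical variable.

Put $S'=\sqrt\tau X_\tau-\tau Y$. For any family $A$ that does not depend on $X_\tau$, differentiating the Gaussian density of $X_\tau$ gives

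$$
\langle A,S'_i\rangle=\mathbb E\,\mathrm{Tr}\bigl[A^\dagger\,\partial_{\bar y_i}\omega_Y\bigr]=\langle A,S_i\rangle .
$$

Thus $S'-S$ is orthogonal to all such families and has squared norm $\delta=\tau-q$.

Let $\mathcal E=Y-\Pi Y$. The family

$$
Q=S'-S+\delta\,\mathcal E=\sqrt\tau X_\tau-Z-\delta\,\Pi Y
$$

does not depend on $Y$. For $\alpha=m_J/(1+\delta m_J)$, the estimator $\Pi Y+\alpha Q$ has squared error

$$
(1-\alpha\delta)^2m_J+\alpha^2\delta=\frac{m_J}{1+\delta m_J}.
$$

Because $W_\lambda$ is prepared from $X_\tau$ alone, $Y-\mathbb E[Y|X_\tau,J]$ is orthogonal to every family that does not depend on $Y$. No such estimator has error below $\mu_J$. Hence $1/m_J+\delta\le1/\mu_J$. ∎

*Proof of the upper bound in Theorem 2.* Consider a protocol with key rate $r$. Let $J_0$ comprise the seed and $M$, and let $J_1=(J_0,K)$.

Fano's inequality gives $H(K|X,J_0)=o(n)$. Secrecy gives $H(K|E,J_0)\ge nr-o(n)$, because the continuity bound for conditional entropy depends only on the size of $K$ [24]. Thus

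$$
nr\le I(K;W_0|J_0)-I(K;W_1|J_0)+o(n).
$$

Since $J_1$ is generated from $Y$, we have $I(K;W_\lambda|J_0)=I(Y;W_\lambda|J_0)-I(Y;W_\lambda|J_1)$. Lemma 5 yields

$$
r\le\int_0^1\!\!\int_0^1(t_A-t_E)(m_{J_0}-m_{J_1})\,d\theta\,d\lambda+o(1). \tag{16}
$$

The traffic constraint gives

$$
nR+o(n)\ge I(J_1;Y|X_{t_A})\ge I(J_1;Y|X_\tau)\ge-n\ln\bigl[(t_0+\tau)\mu_{J_1}\bigr].
$$

The first step uses Fano's inequality and the independence of the seed. The second uses $I(J_1;Y|X_t)=I(J_1;Y)-I(J_1;X_t)$ and $\tau\ge t_A$. The third is the Gaussian maximum-entropy bound.

Put $\psi=(e^R-1)(t_0+\tau)$. Lemma 6 now implies, uniformly in $\lambda$ and $\theta$,

$$
0\le m_{J_0}-m_{J_1}\le\frac1{t_0+q}-\frac1{t_0+q+\psi}+o(1).
$$

The left inequality holds because $J_1$ allows more estimators than $J_0$.

Values of $\theta$ with $v\le v_0$ have $t_E\ge t_A$ and contribute at most zero to (16). For the others, $t_0+q$ runs from $1/v_0$ down to $1/v$. Their contribution is at most

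$$
\int_{1/v}^{1/v_0}\left(\frac1s-\frac1{s+\psi}\right)ds=\ln\frac{1+\psi v}{1+\psi v_0}=\ln(1+x'u),
$$

since $\psi v_0=\Gamma(e^R-1)$. Integrating over $\theta$ proves (9). ∎

## Appendix C. Evaluation of the Rates

**Holevo information.** Put $D=d+\sigma^2$, $A_0=N(N_B+1)-c$, and $A_1=(N+1)N_B-c$. Define $\mathcal G(A_0,A_1)=g(\ell_1)+g(\ell_2)$, where $\ell_1,\ell_2\ge0$ solve

$$
\ell_1(\ell_2+1)=A_0,\qquad (\ell_1+1)\ell_2=A_1 .
$$

Both $P$ and $(v+\sigma^2)P/(D+N_B)$ are quadratics in $\theta$ with leading coefficient $-1$. Factoring each in the form $(\ell_1+\theta)(\ell_2+1-\theta)$ gives

$$
\chi_U=\mathcal G(A_0,A_1)-\mathcal G\!\left(\frac{DA_0}{D+N_B},\frac{(D-1)A_1}{D+N_B}\right). \tag{17}
$$

**The 64-QAM correlation.** At $V_A=4.762$, $T=0.28$, and $\xi=\xi_A$, [1] reports the symplectic eigenvalue $2\ell_2+1=1.0087$. Allowing for rounding, $\ell_2\le0.004375$. Since $c=(N+1+\ell_2)(N_B-\ell_2)$,

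$$
1-\sqrt{\frac{c}{TN(N+1)}}\le1.025\times10^{-3}.
$$

By (5), the left side is independent of $T$. It is a nonnegative constant plus a nonnegative multiple of $\sqrt\xi$. For this $V_A$, every $T$, and every $\xi\ge\xi_A$, it follows that

$$
c\ge TN(N+1)\bigl(1-2.05\times10^{-3}\sqrt{\xi/\xi_A}\bigr). \tag{18}
$$

**The 64-QAM mutual information.** Each normalized quadrature of $X$ is a sum $\zeta$ of seven independent terms $\pm1/\sqrt7$. Put $\varrho=x\gamma/(1+x\gamma)$. Bounding relative entropy by chi-square divergence and applying Mehler's formula gives

$$
\delta_U\le2\sum_{k\ge1}\varrho^k\,\frac{(\mathbb E\,\mathrm{He}_k(\zeta))^2}{k!}.
$$

The Hermite moments vanish for odd $k$ and for $k=2$. For $k=4$ and $k=6$ they equal $-2/7$ and $16/49$. Every other coefficient is at most 2, because $|\mathrm{He}_k(z)|\le\sqrt{k!}\,e^{z^2/4}$ [25] and $\mathbb E\,e^{\zeta^2/4}\le\sqrt2$. For $\varrho\le0.225$, which covers all our operating points,

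$$
\delta_U\le2\left[\frac{\varrho^4}{294}+\frac{\varrho^6}{6750}+\frac{2\varrho^8}{1-\varrho^2}\right]\le0.018\,\varrho^4. \tag{19}
$$

**First row of Table 2.** Here $N_B=0.668885$ and $D=2.339861$. Equation (18) gives $A_0=1.724251$ and $A_1=0.0121365$. The root pairs in (17) are $(1.716582,\,0.0044676)$ and $(1.337834,\,0.0023118)$. Hence

$$
\chi_U\approx1.787353+0.028651-1.595968-0.016347<0.20370 .
$$

Equation (19) gives $I_U>0.25044$. Therefore $r>0.034218$ nat, and the SCR exceeds 13.29 Mbit/s.

**Constants in Section V-D.** For Gaussian modulation with $x=1$ and $\xi=\xi_A$, we have $\ln(1+\gamma)=0.250928$ and $\chi_U=0.200341$. Thus $\Phi(1)\le0.05059$. Also, $\Gamma=1.7505$.

With $s_\theta=TN/(N+\theta)$, (6) becomes

$$
v-d=\theta\,\frac{(1-\theta)s_\theta-b}{(1-\theta)(1-s_\theta)+b}.
$$

The fraction increases with $s_\theta$, and $s_\theta\ge s_1=0.19718\ldots$ Integrating its negative part gives

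$$
\int_0^1(d-v)_+\,d\theta\le b\left[\frac{\ln(1/s_1)}{(1-s_1)^2}-\frac1{1-s_1}\right]\le0.00274 .
$$

By Lemma 4(a), $t_E$ is convex, so $\{\theta:v>v_0\}$ is an interval. Substitution shows that it contains $0.01$ and $0.98$. Hence $\int(v_0-v)_+\,d\theta\le0.00274+0.03b\le0.00281$.

On $[d-1,v_0]$, convexity gives $\ln(v_0/v)\le(v_0-v)\ln\Gamma/(1+b)\le0.56\,(v_0-v)$. Therefore $\epsilon_0\le0.00158$.
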